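\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{{\bar a}}
\newcommand{\he}{\hat e}

\title{A Simple Bisection Algorithm for Concave Generalized Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a concave generalized flow, every arc converts its input to its output by a
nondecreasing concave function. V\'egh proved that an $\varepsilon$-approximate
solution can be found combinatorially in $O(m(m+n\log n)\log(MUm/\varepsilon))$
arithmetic operations and oracle queries. We give a simpler proof of this theorem,
in the same oracle model and for both formulations of the problem, using a
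different algorithm.

The algorithm keeps an interval of flow values on each arc. It charges the tail
for the upper end of the interval, and credits the head for the lower end. Halving
an interval can then only create excess, and this excess is removed along ordinary
highest gain paths. The analysis uses only elementary inequalities for concave
functions. As a byproduct, the number of oracle queries drops to
$O(mn\log(MUm/\varepsilon))$.
\end{abstract}

\section{Introduction}

In a network with gains, flow is not conserved along the arcs: an input of $x$
units to the arc $a$ yields an output of $\Gamma_a(x)$ units. Linear functions
$\Gamma_a$ give the classical \textsl{generalized flows}. Allowing arbitrary
nondecreasing concave functions gives the \textsl{concave generalized flows} of
Truemper \cite{Truemper78} and Shigeno \cite{Shigeno06}. V\'egh \cite{Vegh14}
showed that this model contains the linear Fisher market, Arrow-Debreu Nash
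bargaining, and several other equilibrium problems.

For linear gains, polynomial time combinatorial algorithms go back to Goldberg,
Plotkin and Tardos \cite{Goldberg91}, and strongly polynomial ones are now known
\cite{Vegh17,Olver20}. Shigeno \cite{Shigeno06} obtained polynomial bounds for
certain classes of concave gains. The general case, with the functions given by
oracles, was settled by V\'egh \cite{Vegh14}. Recently, Jiang, Li, Sidford and
Zhang \cite{Jiang26} improved the dependence on the size of the graph by a
randomized interior point method. It relies on dynamic spectral sparsifiers, and
assumes differentiable Lipschitz functions and access to self-concordant barriers.
We are not aware of a proof of V\'egh's theorem in its original generality other
than his own.

This paper gives a short one. Much of the work in \cite{Vegh14} is caused by the
need to repair the flow whenever the scaling parameter is halved. We replace the
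flow value on each arc by an interval, and account for it pessimistically at both
ends of the arc. Moving to the next scale becomes a step of binary search, after
which nothing has to be repaired. The only result we use without proof is the
running time of Dijkstra's algorithm.

Section~\ref{sec:def} defines the problems and states the theorem.
Section~\ref{sec:background} reviews the earlier ideas we build on and explains
what is new. Section~\ref{sec:alg} presents and analyzes the algorithm for the
symmetric formulation, and Section~\ref{sec:sink} derives the result for the sink
formulation. Section~\ref{sec:disc} contains closing remarks.

\section{Problem definitions}\label{sec:def}

The problems and the complexity model are those of \cite{Vegh14}. The input is a
directed graph $(V,E)$ with $n$ nodes and $m$ arcs, and a demand $b_i\in\R$ for
each node. Each arc $a$ has real capacities $\ell_a\le u_a$ and a nondecreasing
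concave gain function $\Gamma_a:[\ell_a,u_a]\to\R\cup\{-\infty\}$. We write $a=ij$
if $a$ has tail $i$ and head $j$. A \textsl{pseudoflow} is a vector $f\in\R^E$
with $\ell\le f\le u$, and its \textsl{excess} at $i$ is
\[
e_i(f)=\sum_{a\in E\text{ entering }i}\Gamma_a(f_a)
      -\sum_{a\in E\text{ leaving }i}f_a-b_i .
\]
The excess of an isolated node does not depend on $f$. We therefore assume that
there are no such nodes, so that $n\le 2m$.

In the \textsl{symmetric formulation}, every node has a penalty $M_i>0$, and we
seek a pseudoflow minimizing
\[
\kappa_f=\sum_{i\in V}M_i\max\{0,-e_i(f)\}.
\]
A pseudoflow $f$ is \textsl{$\varepsilon$-approximate} if
$\kappa_f\le\kappa_g+\varepsilon$ for every pseudoflow $g$.

In the \textsl{sink formulation}, a node $t$ is specified. A pseudoflow $g$ is
\textsl{feasible} if $e_t(g)>-\infty$ and $e_i(g)\ge0$ for all $i\ne t$, and we
wish to maximize $e_t(g)$. Here a pseudoflow $f$ is
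\textsl{$\varepsilon$-approximate} if its \textsl{violation}
$\nu_f=\sum_{i\ne t}\max\{0,-e_i(f)\}$ is at most $\varepsilon$, and
$e_t(f)\ge e_t(g)-\varepsilon$ for every feasible $g$. If no feasible pseudoflow
exists, an algorithm may report this instead.

\subsection{Complexity model}

A \textsl{value oracle} returns $\Gamma_a(x)$ for $x\in[\ell_a,u_a]$. An
\textsl{inverse value oracle} returns a preimage of any given value between
$\Gamma_a(\ell_a)$ and $\Gamma_a(u_a)$. In particular, all these values are
attained, and hence the monotone function $\Gamma_a$ is continuous as a map to
$\R\cup\{-\infty\}$. Oracle queries, comparisons and arithmetic operations on real
numbers are exact and have unit cost.

Let $M=\max_i M_i$. Let $U>0$ be an upper bound on all the numbers $|b_i|$,
$|\ell_a|$, $|u_a|$, $|\Gamma_a(u_a)|$, and on those $|\Gamma_a(\ell_a)|$ that are
finite. For the sink formulation we are also given a number $U^*\ge U$ with two
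properties: every pseudoflow has $e_t\le U^*$, and if there is a feasible
pseudoflow, then there is one with $e_t\ge-U^*$. Logarithms in running time bounds
are understood to be at least $1$.

\begin{theorem}[V\'egh \cite{Vegh14}]\label{thm:main}
An $\varepsilon$-approximate solution can be computed by a combinatorial algorithm
using
\begin{enumerate}[(i)]
\item $O(m(m+n\log n)\log(MUm/\varepsilon))$ arithmetic operations and oracle
queries for the symmetric formulation;
\item $O(m(m+n\log n)\log(U^*m/\varepsilon))$ arithmetic operations and oracle
queries for the sink formulation.
\end{enumerate}
\end{theorem}

\section{Background and overview}\label{sec:background}

\subsection{Highest gain paths and scaling}

For linear gains $\Gamma_a(x)=\gamma_ax$, the dual variables are node
\textsl{prices} $p_i$ with $p_j\gamma_a\le p_i$ on every residual arc $a=ij$.
(The labels of \cite{Goldberg91,Vegh14} are their reciprocals.) Onaga
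\cite{Onaga67} moves excess along paths of highest gain, which preserves the
existence of such prices. Goldfarb, Jin and Orlin \cite{Goldfarb97} made this
method polynomial by scaling in the style of Edmonds and Karp \cite{Edmonds72},
storing excess on the arcs as well as at the nodes. For nonlinear problems, Minoux
\cite{Minoux86} and Hochbaum and Shanthikumar \cite{Hochbaum90} combine scaling
with secant slopes in place of derivatives. Shigeno \cite{Shigeno06} applied this
to gain functions.

\subsection{V\'egh's algorithm}

We follow the arXiv version of \cite{Vegh14}. In the phase with scaling parameter
$\Delta$, the price inequalities are imposed only on \textsl{$\Delta$-fat} arcs,
those that can still deliver flow of value $\Delta$. The gain of such an arc is a
secant slope that depends on $\Delta$ and on the prices. Halving $\Delta$ both adds
fat arcs and changes the slopes, so the flow has to be adjusted. This may take flow
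away from nodes that must not run a deficit. Each node therefore keeps a
\textsl{security reserve}, depending on its degree, its price and $\Delta$.
Dijkstra's algorithm is modified in turn, as the reserves, the slopes and the set
of fat arcs all change with the prices. Finally, the error is bounded by letting
the algorithm run forever, passing to a convergent subsequence, and verifying the
Karush-Kuhn-Tucker conditions in the limit.

\subsection{Intervals instead of flow values}

To see the idea, consider an arc $ij$ with a smooth gain function $\Gamma$, and
ignore the capacities. We keep an interval $[x^-,x^+]$ such that
\[
\Gamma'(x^+)\le p_i/p_j\le\Gamma'(x^-).
\]
Thus the interval contains a flow value maximizing the profit $p_j\Gamma(x)-p_ix$.
Node $i$ is charged $x^+$, while node $j$ is credited only $\Gamma(x^-)$. Two
operations are available.

We can \textsl{bisect} the interval. The slope at the midpoint tells us which half
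satisfies the inequalities, and keeping either half is a refund to one of the two
nodes. Hence no deficit is created and the prices remain valid.

We can also \textsl{slide} the interval. If $\Gamma'(x^+)=p_i/p_j$, then
$[x^+,x^++\alpha]$ satisfies the inequalities for every $\alpha\ge0$. So $i$ may pay
$\alpha$ more units, while $j$ collects the amount $\Gamma(x^+)-\Gamma(x^-)$ withheld
so far and pays it into the next arc of a path.

The slopes depend neither on the prices nor on $\Delta$, so the prices are updated
by a plain shortest path computation. Fat arcs, flow adjustment and reserves are
not needed. Moreover, the sizes of the intervals bound the duality gap directly,
which replaces both the optimality conditions and the limit argument.

From \cite{Vegh14} we retain the symmetric formulation, gain functions on backward
arcs, the rule that a node in deficit has price $M_i$, the counting of
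augmentations, and the reduction in Section~\ref{sec:sink}. The amounts withheld on
the arcs are a nonlinear relative of the arc excesses in \cite{Goldfarb97}. Viewing
an arc as a convex set of possible exchanges, and splitting the dual problem over
the arcs, is standard; see Diamandis, Angeris and Edelman \cite{Diamandis24}. Our
contribution is the interval invariant with its two operations.

\section{Concave generalized flows algorithm}\label{sec:alg}

This section proves part (i) of Theorem~\ref{thm:main}. We may assume
$\varepsilon\le MUm$, since lowering $\varepsilon$ to this value does not change the
claimed bound. Fix
\[
h=\frac{\varepsilon}{8mM}.
\]
Throughout, the scaling parameter $\Delta$ is a number with $\Delta\ge Mh$.

\subsection{Backward arcs and slopes}

We first set up notation that treats the two ends of an arc alike. For $a\in E$,
extend $\Gamma_a$ to $\R$ by the value $-\infty$ below $\ell_a$ and the value
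$\Gamma_a(u_a)$ above $u_a$. It remains concave and nondecreasing. For each
$a=ij\in E$, introduce a \textsl{backward arc} $\ba=ji$ with
\[
\Gamma_\ba(y)=-\min\{x:\Gamma_a(x)+y\ge0\}.
\]
If $y\ge-\Gamma_a(u_a)$, the minimum is attained by continuity and lies in
$[\ell_a,u_a]$. Otherwise the set is empty, and we let $\Gamma_\ba(y)=-\infty$. Let
$A$ be the set of all $2m$ original and backward arcs, and put $\bar{\ba}=a$. Then
for all $a\in A$ and $x,y\in\R$,
\begin{equation}\label{eq:sym}
\Gamma_a(x)+y\ge0\quad\Longleftrightarrow\quad\Gamma_\ba(y)+x\ge0 .
\end{equation}
For $a\in E$, the pairs $(x,y)$ satisfying the left side form a convex set that is
closed under increasing either coordinate. By \eqref{eq:sym}, $\Gamma_\ba$ is
therefore concave and nondecreasing as well. The definitions also give
\begin{equation}\label{eq:bounded}
|\Gamma_a(x)|\le U\qquad\text{for all }a\in A,\ x\ge U.
\end{equation}

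The oracles do not provide derivatives. Instead, for $a\in A$ and
$\Gamma_a(x)>-\infty$, we use the \textsl{slope}
\[
\gamma_a(x)=\frac{\Gamma_a(x+h)-\Gamma_a(x)}{h}.
\]
It is nonnegative, and nonincreasing in $x$.

\begin{lemma}\label{lem:slope}
Let $a\in A$ and $\Gamma_a(x)>-\infty$.
\begin{enumerate}[(i)]
\item For every $\alpha\ge0$, we have
$\Gamma_a(x+\alpha)-\Gamma_a(x)\le\gamma_a(x)\max\{\alpha,h\}$.
\item If $\gamma_a(x)>0$ and $y=-\Gamma_a(x)$, then $\Gamma_\ba(y)=-x$ and
$\gamma_\ba(y)\le1/\gamma_a(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from monotonicity if $\alpha\le h$, and from concavity if
$\alpha\ge h$. For (ii), let $\beta\ge0$ and $x'=-\Gamma_\ba(y+\beta)$. Applying
\eqref{eq:sym} to $(x,y+\beta)$ gives $x'\le x$, and applying it to $(x',y+\beta)$
gives $\Gamma_a(x)-\Gamma_a(x')\le\beta$. By concavity,
$\gamma_a(x)(x-x')\le\Gamma_a(x)-\Gamma_a(x')$. Hence
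\[
0\le x+\Gamma_\ba(y+\beta)\le\beta/\gamma_a(x).
\]
The two assertions follow by taking $\beta=0$ and $\beta=h$.
\end{proof}

\subsection{$\Delta$-conservative pairs}

The algorithm maintains prices $p\in\R^V$ and \textsl{payments} $z\in\R^A$. The
number $z_a$ is the amount that the tail of $a$ pays into the pair of arcs $a,\ba$;
a negative payment is a receipt. The interval $[x^-,x^+]$ of the overview
corresponds to $z_a=x^+$ and $z_\ba=-\Gamma_a(x^-)$. Define the \textsl{balance} of
a node and the \textsl{slack} of an arc by
\[
\he_i=-b_i-\sum_{a\in A\text{ leaving }i}z_a,
\qquad\qquad s_a=\Gamma_a(z_a)+z_\ba .
\]
Thus $s_a$ is the amount withheld from the head of $a$. A node is \textsl{negative}
if $\he_i<0$. The pair $(z,p)$ is \textsl{$\Delta$-conservative} if the following
hold for all $i\in V$ and $a=ij\in A$.
\begin{itemize}
\item[(C1)] $0\le p_i\le M_i$, and $p_i=M_i$ if $i$ is negative.
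\item[(C2)] $s_a\ge0$ and $p_js_a\le\Delta$.
\item[(C3)] $p_j\gamma_a(z_a)\le p_i$.
\end{itemize}
Note that $s_a\ge 0$ makes $\Gamma_a(z_a)$ finite, so the slope in (C3) is defined.
Note also that $p_ih\le Mh\le\Delta$. Combining (C3) with Lemma~\ref{lem:slope}(i),
we get
\begin{equation}\label{eq:value}
p_j\bigl(\Gamma_a(z_a+\alpha)-\Gamma_a(z_a)\bigr)\le\max\{p_i\alpha,\Delta\}
\qquad\text{for all }a=ij\in A,\ \alpha\ge0 .
\end{equation}
We call a node $i$ \textsl{active} if $p_i\he_i\ge\Delta$. The next lemma shows that
it suffices to get rid of the active nodes for a small value of $\Delta$.

\begin{lemma}\label{lem:gap}
If $(z,p)$ is $\Delta$-conservative and no node is active, then
$f_a=\min\{z_a,u_a\}$, $a\in E$, defines an $(n+2m)\Delta$-approximate pseudoflow.
\end{lemma}
\begin{proof}
For $a\in E$ we have $\Gamma_a(f_a)=\Gamma_a(z_a)\ge-z_\ba$, and in particular
$f_a\ge\ell_a$. So $f$ is a pseudoflow, and $f_a\le z_a$ shows that
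$e_i(f)\ge\he_i$ for every node.

Let $g$ be a pseudoflow with $\kappa_g<\infty$. For $a\in E$, put $w_a=g_a$ and
$w_\ba=-\Gamma_a(g_a)$; these numbers are finite. We claim that for every
$a=ij\in A$,
\begin{equation}\label{eq:arcgap}
p_i(z_a-w_a)+p_j(z_\ba-w_\ba)\le2\Delta .
\end{equation}
By \eqref{eq:sym}, $\Gamma_a(w_a)+w_\ba\ge0$ holds for all $a\in A$. With (C2), this
gives
\[
p_j(z_\ba-w_\ba)\le p_j\bigl(z_\ba+\Gamma_a(w_a)\bigr)
\le\Delta+p_j\bigl(\Gamma_a(w_a)-\Gamma_a(z_a)\bigr).
\]
If $w_a<z_a$ and $w_\ba<z_\ba$, then this inequality, for $a$ and for $\ba$, bounds
both terms of \eqref{eq:arcgap} by $\Delta$. Otherwise we may assume $w_a\ge z_a$ by
symmetry. Then \eqref{eq:value} bounds the right side by $2\Delta+p_i(w_a-z_a)$, and
\eqref{eq:arcgap} follows again.

Summing \eqref{eq:arcgap} over $a\in E$ yields $\sum_ip_i(e_i(g)-\he_i)\le2m\Delta$.
Using (C1) and the absence of active nodes, we conclude that
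\[
\kappa_f\le\sum_ip_i\max\{0,-\he_i\}
\le n\Delta-\sum_ip_i\he_i
\le(n+2m)\Delta-\sum_ip_ie_i(g)
\le(n+2m)\Delta+\kappa_g. \qedhere
\]
\end{proof}

\subsection{The subroutines}

Each of the following three subroutines is applied to a $\Delta$-conservative pair.
The first one halves an interval.

\medskip\noindent
\textsc{Bisect}$(a)$, for $a=ij\in A$. Let $x=z_a-s_\ba/2$. If
$p_j\gamma_a(x)\le p_i$, set $z_a\leftarrow x$. Otherwise set
$z_\ba\leftarrow-\Gamma_a(x)$.

\begin{lemma}\label{lem:bisect}
\textsc{Bisect}$(a)$ preserves $\Delta$-conservativity, halves $s_\ba$, and increases
no slack. It changes the balance of at most one node $k$, and does so by adding an
amount $\delta\ge0$ with $p_k\delta\le\Delta$.
\end{lemma}
\begin{proof}
We have $x\le z_a$ and $\Gamma_\ba(z_\ba)+x=s_\ba/2\ge0$. By \eqref{eq:sym} and
monotonicity, the number $\sigma=\Gamma_a(x)+z_\ba$ lies in $[0,s_a]$. In particular,
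$\gamma_a(x)$ is defined.

In the first case, the slacks of $a$ and $\ba$ become $\sigma$ and $s_\ba/2$, and
$\he_i$ grows by $s_\ba/2$. Condition (C3) for $a$ is the inequality just tested.

In the second case $\gamma_a(x)>0$, so Lemma~\ref{lem:slope}(ii) applies. The slacks
become $s_a-\sigma$ and $z_a-x=s_\ba/2$, and $\he_j$ grows by $\sigma$. The new
$z_\ba$ satisfies (C3), as $p_i\gamma_\ba(z_\ba)\le p_i/\gamma_a(x)<p_j$.

In both cases (C1) and (C2) are preserved, and $p_k\delta\le\Delta$ follows from
(C2).
\end{proof}

The second subroutine is the usual dual update of successive shortest path
algorithms. An arc $a=ij$ is \textsl{tight} if $p_j\gamma_a(z_a)=p_i>0$. A
\textsl{tight path} is a simple directed path of tight arcs.

\medskip\noindent
\textsc{Reprice}. Consider the arcs $a=ij\in A$ with $p_j\gamma_a(z_a)>0$, and let
$r_a=p_j\gamma_a(z_a)/p_i$; by (C3), $0<r_a\le1$. Let $\rho_i$ be the largest product
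of the $r_a$ along a path of such arcs from $i$ to a negative node. Here $\rho_i=1$
if $i$ is negative, and $\rho_i=0$ if there is no such path. Set
$p_i\leftarrow\rho_ip_i$ for all $i\in V$.

\begin{lemma}\label{lem:reprice}
\textsc{Reprice} preserves $\Delta$-conservativity and increases no price.
Afterwards, every node of positive price has a tight path to a negative node.
\end{lemma}
\begin{proof}
Conditions (C1) and (C2) are preserved because $0\le\rho_i\le1$, with $\rho_i=1$ at
negative nodes. On the arcs considered we have $r_a\rho_j\le\rho_i$, which is (C3)
for the new prices. On the other arcs the left side of (C3) remains zero. If
$\rho_v>0$, then $r_a\rho_j=\rho_i>0$ for every arc $a=ij$ of a best path from $v$,
so this path becomes tight.
\end{proof}

Shortest paths to a given set of nodes, for nonnegative arc lengths, can be computed
in $O(m+n\log n)$ steps by Dijkstra's algorithm with Fibonacci heaps
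\cite{Fredman87}. For the lengths $-\log r_a$, this gives the $\rho_i$ and the tight
paths. No logarithms have to be evaluated, as we can multiply the $r_a$ instead of
adding the lengths.

The third subroutine slides the intervals along a path.

\medskip\noindent
\textsc{Augment}$(P)$, for a tight path $P$ from an active node $v$ to a negative
node $v'$. Start with $\alpha=\Delta/p_v$. For each arc $a$ of $P$ in order, perform
\[
\beta\leftarrow s_a;\qquad z_\ba\leftarrow z_\ba-\beta;\qquad
z_a\leftarrow z_a+\alpha;\qquad\alpha\leftarrow\beta .
\]

\begin{lemma}\label{lem:augment}
\textsc{Augment}$(P)$ preserves $\Delta$-conservativity. It decreases $p_v\he_v$ by
$\Delta$, increases $p_{v'}\he_{v'}$ by an amount in $[0,\Delta]$, and changes no
other balance.
\end{lemma}
\begin{proof}
The head of each arc of $P$ collects the old slack of that arc, and every inner node
pays the same amount into the next arc. Together with (C2), this proves the
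statements on balances. No node becomes negative, so (C1) is preserved. It also
shows that $\alpha\ge0$ and $p_i\alpha\le\Delta$ whenever an arc $a=ij$ is processed.

Let $x$ be the old value of $z_a$. The new payments are $z_a=x+\alpha$ and
$z_\ba=-\Gamma_a(x)$. Since $a$ was tight, Lemma~\ref{lem:slope}(ii) applies, and the
new slacks are
\[
s_a=\Gamma_a(x+\alpha)-\Gamma_a(x),\qquad s_\ba=\alpha .
\]
Both satisfy (C2), the first by \eqref{eq:value} for the old payments. Finally, (C3)
holds for $a$ and $\ba$, because $p_j\gamma_a(x+\alpha)\le p_j\gamma_a(x)=p_i$ and
$p_i\gamma_\ba(z_\ba)\le p_i/\gamma_a(x)=p_j$.
\end{proof}

\subsection{The main algorithm}

The algorithm is given in Figure~\ref{fig:alg}. We call one pass of the outer loop a
\textsl{phase}. An active node has a positive price, so the path required in the
inner loop is supplied by the preceding call of \textsc{Reprice}.

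\begin{figure}[htb]
\begin{center}
\fbox{\parbox{0.85\textwidth}{
\begin{tabbing}
xx \= xxx \= xxx \= \kill
\> \textbf{Algorithm} \textsc{Bisect-and-Augment}\\
\> \textbf{for} $i\in V$ \textbf{do} $p_i\leftarrow M_i$;\\
\> \textbf{for} $a=ij\in A$ \textbf{do} $z_a\leftarrow 3MU/M_i$;\\
\> $\Delta\leftarrow 4MU$;\\
\> \textbf{while} $4m\Delta>\varepsilon$ \textbf{do}\\
\> \> \textbf{for} $a\in A$ \textbf{do} \textsc{Bisect}$(a)$;\\
\> \> $\Delta\leftarrow\Delta/2$; \textsc{Reprice};\\
\> \> \textbf{while} there is an active node $v$ \textbf{do}\\
\> \> \> let $P$ be a tight path from $v$ to a negative node;\\
\> \> \> \textsc{Augment}$(P)$; \textsc{Reprice};\\
\> \textbf{return} $f_a=\min\{z_a,u_a\}$ for $a\in E$.
\end{tabbing}
}}
\caption{The algorithm for the symmetric formulation}\label{fig:alg}
\end{center}
\end{figure}

\subsection{Analysis}

\begin{claim}\label{cl:invariant}
Initially no node is active. At the start and after each subroutine, $\Delta\ge Mh$
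and $(z,p)$ is $\Delta$-conservative.
\end{claim}
\begin{proof}
We have $\Delta\ge\varepsilon/(8m)=Mh$ at the start because $\varepsilon\le MUm$, and
later because $\Delta$ is halved only when it exceeds $\varepsilon/(4m)$.

The initial payments are at least $3U$, so every node is negative, and (C1) holds.
Let $a=ij\in A$. By \eqref{eq:bounded}, $0\le s_a\le U+3MU/M_j$, which gives (C2). By
concavity and \eqref{eq:bounded},
\[
\gamma_a(z_a)\le\frac{\Gamma_a(z_a)-\Gamma_a(U)}{z_a-U}
\le\frac{2U}{2MU/M_i}=\frac{M_i}{M},
\]
which gives (C3). The subroutines preserve $\Delta$-conservativity. Once every arc of
$A$ has been bisected, every slack is at most half of its earlier value by
Lemma~\ref{lem:bisect}. Hence (C2) remains true when $\Delta$ is halved.
\end{proof}

\begin{lemma}\label{lem:count}
Each phase calls \textsc{Augment} at most $2n+4m$ times.
\end{lemma}
\begin{proof}
Let $\Delta$ denote the value after the halving. The phase starts with
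$p_i\he_i<2\Delta$ at every node. By Lemma~\ref{lem:bisect}, each of the $2m$
bisections adds at most $2\Delta$ to one of these numbers. After the bisections, the
nonnegative integer
\[
\Psi=\sum_{i\in V}\bigl\lfloor p_i\max\{0,\he_i\}/\Delta\bigr\rfloor
\]
is thus at most $2n+4m$. \textsc{Reprice} does not increase $\Psi$. By
Lemma~\ref{lem:augment}, \textsc{Augment} lowers the term of $v$ by one, keeps the
term of the negative node $v'$ at zero, and changes no other term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
At termination no node is active and $(n+2m)\Delta\le4m\Delta\le\varepsilon$. The
output is therefore $\varepsilon$-approximate by Claim~\ref{cl:invariant} and
Lemma~\ref{lem:gap}. There are $\lceil\log_2(16MUm/\varepsilon)\rceil$ phases. By
Lemma~\ref{lem:count}, each consists of $O(m)$ subroutine calls, and each call takes
$O(m+n\log n)$ operations and evaluations of gain functions.

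It remains to check that the oracles can evaluate $\Gamma_\ba(y)$ for $a\in E$.
Suppose that $y>-\Gamma_a(u_a)$. If $-y\le\Gamma_a(\ell_a)$, then
$\Gamma_\ba(y)=-\ell_a$. Otherwise $-\Gamma_\ba(y)$ is the answer of the inverse
oracle for $-y$, since a nondecreasing concave function takes a finite value below
its maximum at most once. No other arguments $y$ occur. Indeed, the initial $z_\ba$
exceeds $-\Gamma_a(u_a)$. Every later argument is obtained by increasing an earlier
one, or is the midpoint $(z_\ba-\Gamma_a(z_a))/2$ in \textsc{Bisect}$(\ba)$, or equals
$-\Gamma_a(x)$ with $\gamma_a(x)>0$. In each case it again exceeds $-\Gamma_a(u_a)$.
\end{proof}

\section{Sink version of the problem}\label{sec:sink}

As in \cite{Vegh14}, we reduce the sink formulation to the symmetric one by placing
a large penalty on the nodes other than $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Increase $b_t$ by $U^*$. Let $M_t=1$, and $M_i=K:=1+2U^*/\varepsilon$ for $i\ne t$. We
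keep writing $e_t$ for the excess in the original instance. Since $e_t\le U^*$, every
pseudoflow $f$ has
\[
\kappa_f=U^*-e_t(f)+K\nu_f .
\]
Compute an $\varepsilon$-approximate solution $f$ to this symmetric instance. For
every feasible $g$, we have
\[
U^*-e_t(f)+K\nu_f\le U^*-e_t(g)+\varepsilon ,
\]
and hence $e_t(f)\ge e_t(g)-\varepsilon$. If a feasible $g$ exists, we may choose it
with $e_t(g)\ge-U^*$, and then $K\nu_f\le2U^*+\varepsilon=K\varepsilon$. So we return
$f$ if $\nu_f\le\varepsilon$, and otherwise correctly report that the instance is
infeasible. The symmetric instance has $M\le K$, and $2U^*$ can serve as its
parameter $U$. The running time follows from part (i), because
$\log(2KU^*m/\varepsilon)=O(\log(U^*m/\varepsilon))$.
\end{proof}

\section{Discussion}\label{sec:disc}

The slopes $\gamma_a(z_a)$ can be stored, and updated only when $z_a$ changes. Then
\textsc{Reprice} makes no oracle queries, \textsc{Bisect} makes $O(1)$, and
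\textsc{Augment} makes $O(n)$. The total number of queries is thus
$O(mn\log(MUm/\varepsilon))$ for the symmetric formulation and
$O(mn\log(U^*m/\varepsilon))$ for the sink formulation, which is less than
Theorem~\ref{thm:main} allows.

We have counted exact operations on real numbers, as the theorem does, and have not
studied the precision needed with approximate oracles. It would also be interesting
to know whether the same running time can be achieved with the value oracle alone.

\end{document}
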